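\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cb}{c_{\mathrm{best}}}
\newcommand{\cw}{c_{\mathrm{worst}}}

\title{Push is Fastest on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the push broadcast process can be on a graph with $n$ vertices. On the complete graph it whp\footnote{\emph{With high probability}, that is, with probability $1-o(1)$ as $n\to\infty$. The error terms never depend on the graph or on the initial vertex.} takes about $\log_2 n+\ln n\approx 2.443\ln n$ rounds. Els\"asser and Sauerwald proved that no regular graph is asymptotically faster, and they gave a lower bound of about $2.164\ln n$ for general graphs.

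We close this gap and show that neither bound is the truth. The optimal broadcast time is $(\cb+o(1))\ln n$ if the initial vertex may be chosen, and $(\cw+o(1))\ln n$ for the worst initial vertex, with explicit constants $\cb\approx 2.3057$ and $\cw\approx2.3519$. Graphs of bounded degree come arbitrarily close to both constants, so sparse networks beat the complete graph by $\Omega(\log n)$ rounds. Moreover, every nearly optimal network has almost all vertices of degree $3$ in the first setting, and of degree $5$ in the second.
\end{abstract}

\section{Introduction}
The \emph{push} process spreads a rumor through a connected simple graph $G$ with $n$ vertices. At the start, a single vertex is informed. In each round, each informed vertex calls a uniformly random neighbor, which is informed from then on. The \emph{broadcast time} is the number of rounds until everybody is informed.

Frieze and Grimmett \cite{FG} and Pittel \cite{Pi} showed that the broadcast time of the complete graph $K_n$ is whp $(1+o(1))(\log_2n+\ln n)$. This has been the benchmark ever since. It is matched by random graphs of average degree $\omega(\ln n)$ \cite{FHP} and by almost regular graphs of growing degree with strong expansion \cite{PPSS}, while deleting a small fraction of the edges of such graphs can slow the process down \cite{DPR}.

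The sparse graphs for which the constant is known are slower. Fountoulakis and Panagiotou \cite{FP} proved that a random $d$-regular graph has broadcast time $(1/g_d+1/r_d+o(1))\ln n$, where
\[
g_d:=\ln\left(2-\frac2d\right)\qquad\text{and}\qquad r_d:=d\ln\frac{d}{d-1}.
\]
For every fixed $d\ge3$ this exceeds the time on $K_n$. Meier and Peter \cite{MP} treated irregular sparse random graphs. For a large class of degree sequences, they showed that push informs all but an $\eps$-fraction of the vertices in logarithmic time, with a constant governed by the growth rate $g_\delta$ of the minimum degree $\delta$. It is natural to ask whether sparseness always has a price and, more generally, on which graph push is fastest.

The extremal problem was studied by Els\"asser and Sauerwald \cite{ES}. Improving a bound of Feige, Peleg, Raghavan and Upfal \cite{FPRU}, they showed that the largest possible broadcast time is $(1+o(1))n\ln n$. At the other end, they proved that $K_n$ is asymptotically fastest among regular graphs. For general graphs they obtained the lower bound $\log_2n+\log_4n-o(\log n)$. To our knowledge, the gap between this bound and the time on $K_n$ has not been narrowed since. For the cover time of a random walk, the analogous question was answered by Feige \cite{Fe}, and there the complete graph is asymptotically optimal. We show that for push it is not, and we find the optimum.

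\subsection{Our Contribution}
Let $T(G,v)$ be the broadcast time of $G$ with initial vertex $v$. For $d\in\{3,4,5\}$ put
\[
\kappa:=\frac1{\ln2}+\frac1{\ln3}\approx2.3529,\qquad
\theta_d:=\frac{1/\ln3-1/r_d}{1/\ln 3+1/g_d}.
\]
The approximate values are as follows.
\[
\begin{array}{c|cccc}
d&1/g_d&1/r_d&\theta_d&\kappa(1-\theta_d)\\\hline
3&3.4761&0.8221&0.02009&2.3057\\
4&2.4663&0.8690&0.01221&2.3242\\
5&2.1276&0.8963&0.00459&2.3421
\end{array}
\]
Our two constants are
\[
\cb:=\kappa(1-\theta_3)\approx2.3057\qquad\text{and}\qquad
\cw:=\kappa(1-\theta_5)+\frac{\theta_5}{g_5}\approx2.3519.
\]

\begin{theorem}[Main Result]\label{thm:main}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item Let $G$ be any connected graph on $n$ vertices. For every vertex $v$ we have whp
\[T(G,v)\ge(\cb-\eps)\ln n,\]
and for all but $o(n)$ vertices $v$ we have whp
\[T(G,v)\ge(\cw-\eps)\ln n.\]
\item There is a constant $\Delta=\Delta(\eps)$ such that for every large $n$ there are connected graphs $G_3$ and $G_5$ on $n$ vertices, of maximum degree at most $\Delta$, with the following properties. For some vertex $v$ of $G_3$ we have whp
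\[T(G_3,v)\le(\cb+\eps)\ln n,\]
and for every vertex $v$ of $G_5$ we have whp
\[T(G_5,v)\le(\cw+\eps)\ln n.\]
\end{enumerate}
\end{theorem}

Since $\cw<1/\ln2+1\approx 2.4427$, the graph $G_5$ is faster than $K_n$ wherever the rumor starts. The same constants describe the expected broadcast time.

\begin{corollary}\label{cor:exp}
With $G$ ranging over the connected graphs on $n$ vertices,
\[
\min_G\min_v\E[T(G,v)]=(\cb+o(1))\ln n\quad\text{and}\quad
\min_G\max_v\E[T(G,v)]=(\cw+o(1))\ln n.
\]
\end{corollary}

Small degrees are also necessary for this speed. In fact, being nearly optimal determines the degree of almost every vertex.

\begin{theorem}\label{thm:structure}
Let $\eps>0$ and let $G$ be a connected graph on $n$ vertices.
\begin{enumerate}[(i)]
\item If $\Pr[T(G,v)\le2.32\ln n]\ge1/2$ for some $v$, then all but $o(n)$ vertices have degree $3$.
\item If $\Pr[T(G,v)\le(1-\eps)(\log_2n+\log_3n)]\ge1/2$ for every $v$, then all but $o(n)$ vertices have degree $5$.
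\end{enumerate}
\end{theorem}

Let us explain where the constants come from. The term $\ln n$ for $K_n$ is the time needed to collect the last vertices, each of which is missed with probability about $1/e$ per round. In a $3$-regular graph this probability is only $8/27$, but the informed set grows by a factor of $4/3$ instead of $2$. We get the best of both by attaching a $d$-regular \emph{bulk} to a much smaller \emph{core} of large constant degree, in which the rumor almost doubles.

The difficulty lies in the places where the degree changes. We prove that in every graph such places contain sets that are missed with probability at least $1/3$ per round, and we design an interface that attains $1/3$. An interface of size $n^{1-\theta}$ is completely informed after about $(1-\theta)(\log_2n+\log_3n)$ rounds. The bulk is completely informed after about $(1-\theta)\log_2n+(\theta/g_d+1/r_d)\ln n$ rounds. The two times agree for $\theta=\theta_d$. A rumor that starts in the bulk needs another $(\theta/g_d)\ln n$ rounds to find the core, and this moves the best bulk degree from $3$ to $5$.

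Some of our ingredients are known. Splitting a lower bound into a growth phase and a coupon collector phase goes back to \cite{ES}. The computation of the rate $g_d$ by counting unused edges is from \cite{FP,MP}, and our analysis of the core is a bounded degree version of the spectral arguments in \cite{FP,PPSS}. The new parts are the structural Lemma~\ref{lem:traps}, the resulting trade-off, and the construction that matches it.

Our maximum degree $\Delta(\eps)$ grows as $\eps\to0$. It remains open what the optimal constants are for a prescribed maximum degree, and in particular which maximum degree is needed to beat $K_n$.

\section{Properties of the Degrees and the Construction}
We let every vertex call a random neighbor in every round, whether it is informed or not. Only the calls of informed vertices transmit the rumor. A path is \emph{traversed} during a range of rounds if its vertices call their successors in strictly increasing rounds of this range. We write $I_t$ for the set of informed vertices after round $t$. For a vertex set $S$, let
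\[
q(S):=\prod_{u\notin S}\left(1-\frac{|N(u)\cap S|}{\deg u}\right)
\]
be the probability that, in a given round, no vertex outside $S$ calls a vertex of $S$. An \emph{arc} $(u,v)$ is an edge directed from $u$ to $v$. Its \emph{weight} is $w(\deg u)$, where $w(k):=\ln\frac{k}{k-1}$. Note that $r_d=d\,w(d)$. We also write $\gamma_d:=e^{g_d}=2-2/d$.

\subsection{Traps}
For $d\in\{3,4,5\}$, let $V_d$ be the set of vertices of degree $d$ all of whose neighbors have degree $d$. All other vertices are \emph{irregular}, and $X$ denotes the set of irregular vertices. Every neighbor of a vertex in $V_d$ lies in $V_d\cup X$. For $v\in V_d$ we have $q(\{v\})=e^{-r_d}<1/3$. A \emph{trap} is a nonempty set $S\subseteq X$ with $q(S)\ge1/3$.

\begin{lemma}\label{lem:traps}
Every connected graph on $n$ vertices with diameter at most $6\ln n$ contains $\Omega(|X|/\ln n)$ pairwise disjoint traps.
\end{lemma}
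\begin{proof}
For large $n$, the graph is not a path or a cycle. Hence each component $S$ of the subgraph induced by the vertices of degree at most $2$ is a path. At most two edges leave $S$, and they end in vertices of degree at least $3$. Thus $q(S)\ge\min\{4/9,1/3\}$, and $S$ is a trap. Its middle vertex has distance at least $|S|/2$ from the complement of $S$, so $|S|\le12\ln n$.

To these traps we add all singletons $\{v\}$ with $\deg v\ge3$ and $q(\{v\})\ge1/3$. Let $Z$ be the union of the resulting disjoint traps. It suffices to show that $|X|=O(|Z|)$.

Let $v\in X\setminus Z$ have degree $d\le5$. Then $d\ge3$, and $v$ has a neighbor whose degree is not $d$. If $v$ had no neighbor of smaller degree, we would have
\[
q(\{v\})\ge\left(1-\frac1d\right)^{d-1}\left(1-\frac1{d+1}\right)\in\left\{\frac13,\frac{27}{80},\frac{128}{375}\right\},
\]
and so $v\in Z$. Therefore $v$ has a neighbor of smaller degree, which is again irregular. Repeating this step, we reach $Z$ after at most three steps, using only vertices of degree at most $5$. So there are at most $(1+5+25+125)|Z|=156|Z|$ irregular vertices of degree at most $5$.

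Let $H$ be the set of vertices of degree at least $6$. Let $Y$ consist of the vertices in $H\setminus Z$ all of whose neighbors lie in $H$. Every neighbor of a vertex in $H$ is irregular, so $|H\setminus Y|\le|Z|+5\cdot156|Z|$. Since $k\,w(k)$ decreases in $k$,
\[
|Y|\ln3\le\sum_{v\in Y}\sum_{u\in N(v)}w(\deg u)\le\sum_{u\in H}\deg u\cdot w(\deg u)\le|H|\ln\big((6/5)^6\big).
\]
As $(6/5)^6=2.985984<3$, we obtain $|H|=O(|H\setminus Y|)=O(|Z|)$.
\end{proof}

\subsection{The Graphs $G_3$ and $G_5$}\label{sec:construction}
We use two classical existence results. By Friedman's theorem \cite{Fr}, for every even $D\ge4$ and every large $m$ there is a $D$-regular graph on $m$ vertices whose adjacency eigenvalues, apart from the largest one, have absolute value at most $2\sqrt D$. By a theorem of Erd\H{o}s and Sachs \cite{ErS}, for $d,g\ge3$ and every even $N\ge4(d-1)^g$ there is a $d$-regular graph on $N$ vertices with girth at least $g$.

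Fix $d\in\{3,5\}$ and $0<\eps\le1/100$, and put $\theta:=\theta_d$ and $\eta:=\eps/10$. Choose an even integer $D\ge4/\eta^2$ and an odd integer $K\ge2D+3+6/\eps$. Let $J$ be the smallest integer with $J\ge n^{1-\theta}$ and $J\equiv n\pmod2$. The graph $G_d$ has three parts.

\begin{itemize}
\item The \emph{core} is a $D$-regular graph on $m:=KJ$ vertices whose nontrivial eigenvalues have absolute value at most $\eta D$.
\item There are $J$ \emph{relays}. Each is built from the \emph{ladder} $C_{3(K+2)}\times K_2$, which consists of two cycles (the rails) joined by a matching (the rungs). Mark every third vertex of one rail, and call the marked vertices $x_1,\dots,x_{K+2}$. The vertices $x_1,\dots,x_K$ are the \emph{terminals}. If $d=5$, then $x_{K+1}$ and $x_{K+2}$ are the two \emph{connectors}. If $d=3$, we subdivide the rungs at $x_{K+1}$ and $x_{K+2}$ once, and the two new vertices are the connectors.
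\item The \emph{bulk} $B$ is a $d$-regular graph of girth at least $\frac12\ln n$ on the remaining $N=(1-o(1))n$ vertices. Note that $N$ is even, because $K$ is odd and a relay has even order.
\end{itemize}

We join the $m$ core vertices to the $KJ$ terminals by a perfect matching $\pi$. We also choose a set $F$ of $J$ edges of $B$, one for each relay. Each edge $pp'\in F$ is deleted, and $p$ and $p'$ are joined to one connector of its relay each. We call $p$ and $p'$ the \emph{ports} of this relay. Both $\pi$ and $F$ will be chosen at random in Section~\ref{sec:upper}.

In $G_d$, core vertices have degree $D+1$, bulk vertices have degree $d$, and terminals have degree $4$. Connectors have degree $3$ if $d=3$, and degree $4$ if $d=5$. All other vertices have degree $3$. The next lemma says that the relays attain the value $1/3$ from Lemma~\ref{lem:traps}.

\begin{lemma}\label{lem:relay}
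Let $R$ be the vertex set of a relay, let $A$ be a set of at least $2D+3$ of its core neighbors, and let $\emptyset\ne S\subseteq R$. The arcs from $(R\setminus S)\cup A$ to $S$ have total weight at least $2w(3)$. If $S$ contains a vertex of the ladder, their total weight is at least $\ln3$.
\end{lemma}
\begin{proof}
Let $S'$ be the set of ladder vertices in $S$. If $S'$ is empty, then $S$ contains a subdividing vertex, whose two neighbors in $R$ have degree $3$ and lie outside $S$. This gives weight $2w(3)$. As $2w(3)<\ln3$, it remains to show that the weight is at least $\ln 3$ if $S'\neq\emptyset$.

Each ladder edge with exactly one end in $S'$ yields an arc that enters $S$. If the edge is subdivided, the tail of this arc has degree $3$. Suppose first that $|S'|=1$. Marked vertices have pairwise distance at least $3$, so at most one of the three tails has degree $4$. The weight is therefore at least $2w(3)+w(4)=\ln3$.

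If $S'$ misses at most one ladder vertex, then at least $2D+2$ arcs lead from $A$ to $S$. Each has weight at least $1/(D+1)$, which gives $2>\ln3$.

Otherwise, both $S'$ and its complement in the ladder have at least two vertices, and then at least four ladder edges are cut. Indeed, if both rails are split, each contributes two edges. If exactly one rail is split, it contributes two edges, and at least two rungs are cut. If no rail is split, all rungs are cut. The weight is thus at least $4w(4)=\ln(256/81)>\ln3$.
\end{proof}

\section{Tools}
Consider the indicator variables of the events ``$u$ calls $v$ in round $t$''. For fixed $u$ and $t$ exactly one of them equals $1$, and different pairs $(u,t)$ are independent. The indicators are therefore negatively associated \cite{DR}, which gives the following.

\begin{theorem}\label{thm:na}
Let $\mathcal E_1,\dots,\mathcal E_k$ be events that depend on pairwise disjoint sets of these indicators. If all of them are increasing, or all of them are decreasing, then $\Pr[\bigcap_i\mathcal E_i]\le\prod_i\Pr[\mathcal E_i]$.
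\end{theorem}

We also need Azuma's inequality in the following form (see \cite{DP}).

\begin{theorem}\label{thm:azuma}
If $Y_1,\dots,Y_t\in[0,1]$ satisfy $\E[Y_i\mid Y_1,\dots,Y_{i-1}]\ge\mu$ for all $i$, then $\Pr[\sum_iY_i\le\mu t-x]\le e^{-x^2/(2t)}$ for every $x>0$.
\end{theorem}

The next two lemmas bound the time needed for the last vertices from below and from above.

\begin{lemma}\label{lem:coupon}
Suppose that after some round there are $k$ disjoint nonempty sets $S$ that contain no informed vertex and satisfy $q(S)\ge q$. Then the probability that all vertices are informed $s$ rounds later is at most $\exp(-kq^s)$.
\end{lemma}
\begin{proof}
Each of the sets has to be called from outside during these rounds. By Theorem~\ref{thm:na}, this has probability at most $(1-q^s)^k$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $A$ be the current set of informed vertices, let $W$ be a vertex set, and let $v\in W$. Let $\mathcal A$ be a set of arcs with both ends in $A\cup W$. Suppose that for every $S$ with $v\in S\subseteq W\setminus A$, the arcs of $\mathcal A$ that enter $S$ have total weight at least $\rho$. Then the probability that the rumor does not reach $v$ within $s$ rounds along arcs of $\mathcal A$ is at most $(s+1)^{|W|}e^{-\rho(s-|W|)}$.
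\end{lemma}
\begin{proof}
Confine the process to $\mathcal A$, and let $S$ be the set of vertices of $W$ that it has not yet reached. Let $k_u$ be the number of arcs of $\mathcal A$ from $u\notin S$ to $S$. As long as $v\in S$, a round leaves $S$ unchanged with conditional probability
\[
\prod_{u\notin S}\left(1-\frac{k_u}{\deg u}\right)\le\prod_{u\notin S}\left(1-\frac1{\deg u}\right)^{k_u}\le e^{-\rho}.
\]
The set $S$ changes in at most $|W|$ rounds. The claim follows by a union bound over the at most $(s+1)^{|W|}$ possible sets of such rounds.
\end{proof}

We apply Lemma~\ref{lem:cut} only with $\rho\le2$, $|W|=O(\ln\ln n)$ and $s=O(\ln n)$. The bound is then $n^{o(1)}e^{-\rho s}$.

\section{Proof of the Lower Bounds}
In this section we prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:structure}. Fix $0<\eps\le1/100$ and a connected graph $G$ on $n$ vertices. If the diameter of $G$ exceeds $6\ln n$, then the broadcast time exceeds $3\ln n$ for every initial vertex. We may therefore assume that Lemma~\ref{lem:traps} applies.

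Define $b\in[0,1]$ by $n^b=\max\{|X|,1\}$, and call $V_d$ \emph{large} if $|V_d|\ge n/\ln n$. If $b$ is close to $1$, there are many traps. If $b$ is small, the rumor has to cover a long distance inside $V_d$, where it grows slowly. The second effect is measured by the decreasing function
\[
f_d(b):=\frac b{\ln2}+\frac{1-b}{g_d}+\frac1{r_d}.
\]
By the definition of $\theta_d$, we have $f_d(b)=\kappa b$ exactly for $b=1-\theta_d$. Hence
\begin{equation}\label{eq:psi}
\psi_d(b):=\max\{\kappa b,f_d(b)\}\ge\kappa(1-\theta_d).
\end{equation}
To treat both settings at once, we allow the rumor to arrive in $X$ late. For $0\le\sigma\le4$, let $\mathcal E_\sigma$ be the event that
\[
|I_j\cap X|\le2^{j-\sigma\ln n}\qquad\text{for all }j\ge0.
\]
The event $\mathcal E_0$ always holds. We write $T$ for the broadcast time.

\begin{lemma}\label{lem:lower}
For every initial vertex, whp either $\mathcal E_\sigma$ fails or both of the following statements hold.
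\begin{enumerate}[(a)]
\item If $b\ge1/2$, then $T>(\sigma+\kappa b-3\eps)\ln n$.
\item If $V_d$ is large, then $T>(\min\{\sigma+\psi_d(b),3\}-5\eps)\ln n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:late}
Let $b\le1-\eps$, let $V_d$ be large, and let $\sigma:=(1-b-\eps)/g_d$. If the initial vertex is chosen uniformly at random from $V_d$, then $\mathcal E_\sigma$ holds whp.
\end{lemma}

We first derive the theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:structure}]
If $b>1-\eps$, then Lemma~\ref{lem:lower}(a) with $\sigma=0$ shows that for every initial vertex whp
\begin{equation}\label{eq:many}
T>(\kappa-6\eps)\ln n.
\end{equation}
Suppose now that $b\le1-\eps$. Then all but $o(n)$ vertices lie in large sets $V_d$. If $V_d$ is large, Lemma~\ref{lem:lower}(b) with $\sigma=0$ and \eqref{eq:psi} show that for every initial vertex whp
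\begin{equation}\label{eq:any}
T>(\kappa(1-\theta_d)-5\eps)\ln n.
\end{equation}
As $\theta_3>\theta_4>\theta_5>0$ and $\eps$ is arbitrary, \eqref{eq:many} and \eqref{eq:any} give the first bound of Theorem~\ref{thm:main}(i). They also give Theorem~\ref{thm:structure}(i). Indeed, take $\eps=10^{-4}$. Since $\kappa(1-\theta_4)>2.324$, the hypothesis forces $b\le1-\eps$, and it prevents $V_4$ and $V_5$ from being large.

Next, let $b\le1-\eps$, let $V_d$ be large, and choose the initial vertex uniformly at random from $V_d$. Lemmas~\ref{lem:lower} and~\ref{lem:late} show that whp
\begin{equation}\label{eq:random}
T>(\min\{\varphi_d(b),3\}-9\eps)\ln n,\qquad\text{where }\varphi_d(b):=\frac{1-b}{g_d}+\psi_d(b).
\end{equation}
By Markov's inequality, \eqref{eq:random} holds whp for all but $o(|V_d|)$ initial vertices in $V_d$.

For $d\in\{3,4\}$ we have $1/g_d>\kappa$, and so $\varphi_d(b)\ge(1-b)/g_d+\kappa b\ge\kappa$. For $d=5$ we have $1/g_5<\kappa$. Thus $\varphi_5$ decreases on $[0,1-\theta_5]$ and increases on $[1-\theta_5,1]$, and its minimum is $\varphi_5(1-\theta_5)=\cw<\kappa$. Together with \eqref{eq:many}, this gives the second bound of Theorem~\ref{thm:main}(i).

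Finally, assume the hypothesis of Theorem~\ref{thm:structure}(ii), and take the $\eps$ of this section sufficiently small. Then \eqref{eq:many} forces $b\le1-\eps$, and \eqref{eq:random} prevents $V_3$ and $V_4$ from being large.
\end{proof}

Both lemmas rest on a count of paths. For a vertex $x$, let $\mathcal P_d(x)$ be the set of paths $xv_1\dots v_k$ with $k\ge1$ and $v_1,\dots,v_k\in V_d$. All vertices on such a path, including $x$, have degree $d$. The path is therefore traversed during $t$ given rounds with probability $\Pr[Y\ge k]$, where $Y\sim\mathrm{Bin}(t,1/d)$. The same holds for the reversed path. So in either direction, the expected number of traversed paths in $\mathcal P_d(x)$, plus one for the trivial path, is at most
\begin{equation}\label{eq:paths}
\E\left[1+\sum_{k=1}^Yd(d-1)^{k-1}\right]\le3\,\E\left[(d-1)^Y\right]=3\gamma_d^{\,t}.
\end{equation}
We give every informed vertex other than the initial one a \emph{parent}, namely one of the vertices that informed it first. This defines a tree rooted at the initial vertex.

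\begin{proof}[Proof of Lemma~\ref{lem:lower}]
(a) Let $t:=\lfloor\sigma\ln n+(b-\eps)\log_2n\rfloor$. On $\mathcal E_\sigma$ we have $|I_t\cap X|\le n^{b-\eps}$. By Lemma~\ref{lem:traps}, at least $n^{b-\eps/2}$ disjoint traps then contain no informed vertex. Apply Lemma~\ref{lem:coupon} with $q=1/3$ and $s=\lfloor(b-\eps)\log_3n\rfloor$. The process is finished after round $t+s$ with conditional probability at most $\exp(-n^{\eps/2})$. As $\kappa<3$, this proves (a).

(b) If $b\ge1-\theta_d$, the claim follows from (a). Otherwise $\psi_d(b)=f_d(b)$. Put $\gamma:=\gamma_d$ and
\[
j^*:=\sigma\ln n+b\log_2n,\qquad
t:=\left\lfloor\min\left\{j^*+\frac{(1-b-\eps)\ln n}{g_d},\ \frac{(1-\eps)\ln n}{g_d}\right\}\right\rfloor.
\]
Let $z_j$ be the number of irregular vertices that are first informed in round $j\ge 0$. Since $1<\gamma<2$, on $\mathcal E_\sigma$ we have
\begin{equation}\label{eq:zj}
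z_j\le\min\{2^{j-\sigma\ln n},n^b\}=n^b\min\{2^{j-j^*},1\}\le n^b\gamma^{j-j^*}.
\end{equation}

Consider a vertex of $I_t\cap V_d$. Either all its ancestors lie in $V_d$, or its nearest ancestor $x$ outside $V_d$ is irregular. In the second case, if $x$ is first informed in round $j$, then the vertex is the end of a path in $\mathcal P_d(x)$ that is traversed during rounds $j+1,\dots,t$. Whether \eqref{eq:zj} holds for a given $j$ is determined by the first $j$ rounds. Hence \eqref{eq:paths} gives
\[
\E\big[|I_t\cap V_d|\,\mathbf 1_{\mathcal E_\sigma}\big]\le3\gamma^t+\sum_{j=0}^tn^b\gamma^{j-j^*}\cdot3\gamma^{t-j}\le3(t+2)n^{1-\eps}.
\]
By Markov's inequality, whp either $\mathcal E_\sigma$ fails or at least $n/(2\ln n)$ vertices of $V_d$ are uninformed after round $t$. In the latter case, Lemma~\ref{lem:coupon} with $q=e^{-r_d}$ and $s=\lfloor(1-\eps)\ln n/r_d\rfloor$ shows that whp $T>t+s$. The claim follows because $3<1/g_d+1/r_d<5$.
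\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:late}]
An \emph{entry} is an irregular vertex all of whose proper ancestors lie in $V_d$. Every informed irregular vertex is an entry or a descendant of one. Let $y_j$ be the number of entries that are first informed in round $j$, and put $\gamma:=\gamma_d$ and $j_0:=\sigma\ln n$.

If an entry $x$ is informed by round $j$, then some path in $\mathcal P_d(x)$ ends at the initial vertex and is traversed in reverse during the first $j$ rounds. Averaging over the initial vertex and using \eqref{eq:paths}, we get
\[
\E[y_1+\dots+y_j]\le\frac{3\gamma^j|X|}{|V_d|}\le3n^{-\eps}\gamma^{j-j_0}\ln n.
\]
Hence whp $y_j=0$ for all $j\le j_0$. Moreover, since $\gamma/2\le4/5$, the sum $\sum_{j>j_0}y_j2^{j_0-j}$ has expectation $O(n^{-\eps}\ln n)$, so whp it is at most $1$. A vertex first informed in round $j$ has at most $2^{t-j}$ descendants after round $t$, including itself. Therefore whp, for all $t$,
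\[
|I_t\cap X|\le\sum_{j_0<j\le t}y_j2^{t-j}\le2^{t-j_0}.\qedhere
\]
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}
We now analyse the graph $G_d$ of Section~\ref{sec:construction} and keep the notation introduced there. Put
\[
h:=\lceil\eps\ln n\rceil,\qquad
\tau:=\left\lceil\frac{(\theta+\eps)\ln n}{g_d}\right\rceil,\qquad
\ell:=\lceil2\log_2\ln n\rceil+1,
\]
\[
t_1:=\lceil(1+\eps)\log_2m\rceil+2h,\qquad t_2:=t_1+h+\tau.
\]
For large $n$ we have $\tau+\ell+1<\frac15\ln n$. Every ball of radius $\tau+\ell+1$ in $B$ therefore induces a tree.

The process has three phases. In the first one, the rumor almost doubles in every round until it fills most of the core. We call a relay \emph{charged} if at least $2D+3$ of its core neighbors are informed.

\begin{lemma}\label{lem:phase1}
We can choose $\pi$ so that the following holds for every $F$ and every initial vertex in the core. Whp, after round $t_1$ at most $\eta m$ core vertices are uninformed and every relay is charged.
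\end{lemma}

In the second phase, the rumor spreads from the ports until it is close to every bulk vertex in every direction. For a vertex $v$ of $B$ and an edge $e$ of $B$ at $v$, the \emph{branch} $(v,e)$ is the tree formed by all paths of length $\ell$ in $B$ that start at $v$ with $e$. Its \emph{leaves} are the other ends of these paths. A branch is \emph{clean} if it contains no edge of $F$.

\begin{lemma}\label{lem:phase2}
We can choose $F$ so that the following holds.
\begin{enumerate}[(a)]
\item If every relay is charged after round $t_1$, then whp every clean branch has an informed leaf after round $t_2$.
\item For every initial vertex, whp some core vertex is informed after round $\tau+h$.
\end{enumerate}
\end{lemma}

The third phase collects the remaining vertices. It starts earlier for the core and the ladders than for the bulk.

\begin{lemma}\label{lem:phase3}
Suppose that every relay is charged.
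\begin{enumerate}[(a)]
\item If at most $\eta m$ core vertices are uninformed, then whp all core vertices and all ladder vertices are informed after $s_1:=\lceil(1-\theta+\eps)\log_3n\rceil$ further rounds.
\item If every clean branch has an informed leaf, then whp all bulk vertices and all subdividing vertices are informed after $s_2:=\lceil(1+\eps)\ln n/r_d\rceil$ further rounds.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:exp}]
Let the initial vertex lie in the core. By the three lemmas, whp the broadcast time is at most $\max\{t_1+s_1,t_2+s_2\}$. In particular, $G_d$ is connected. With absolute implied constants,
\[
t_1+s_1=(\kappa(1-\theta)+O(\eps))\ln n\qquad\text{and}\qquad t_2+s_2=(f_d(1-\theta)+O(\eps))\ln n,
\]
and $f_d(1-\theta)=\kappa(1-\theta)$. For $d=3$ this gives $(\cb+O(\eps))\ln n$ rounds.

For an arbitrary initial vertex, we use Lemma~\ref{lem:phase2}(b) and restart the process from an informed core vertex. This adds $\tau+h=(\theta/g_d+O(\eps))\ln n$ rounds. For $d=5$ the total is $(\cw+O(\eps))\ln n$. Rescaling $\eps$ proves Theorem~\ref{thm:main}(ii).

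In both graphs, and from every initial vertex, whp $3\ln n$ rounds suffice if $\eps$ is small. Splitting time into blocks of this length, we see that the expected remaining time is $O(\ln n)$ from every state. Hence the events of probability $o(1)$ contribute only $o(\ln n)$ to the expected broadcast time. This gives the upper bounds in Corollary~\ref{cor:exp}. The lower bounds follow from Theorem~\ref{thm:main}(i).
\end{proof}

\subsection{Phase 1}
The \emph{core process} is the push process in which only calls from core vertices to core vertices transmit the rumor. Its distribution does not depend on $\pi$ or $F$.

\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
Let $I$ and $U$ be the current sets of informed and uninformed vertices of the core process. Let $\deg_I(v)$ be the number of neighbors of $v$ in $I$, and let $e(I,U)$ be the number of edges between $I$ and $U$. Decomposing the indicator vector of $I$ into a constant vector and a vector orthogonal to it, we obtain from the eigenvalue bound that
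\begin{equation}\label{eq:mixing}
e(I,U)\ge(1-\eta)D\frac{|I||U|}m\qquad\text{and}\qquad\sum_{v\in U}\deg_I(v)^2\le D^2|I|\left(\frac{|I|}m+\eta^2\right).
\end{equation}
A vertex $v\in U$ is informed in the next round with probability at least $a_v-a_v^2/2\ge a_v/2$, where $a_v:=\deg_I(v)/(D+1)$. Let $Y\le|I|$ be the number of newly informed vertices. The increase of $\log_2|I|$ lies in $[0,1]$, and by concavity it is at least $Y/|I|$. Note also that $D/(D+1)\ge1-\eta$.

While $|I|\le\eta m$, \eqref{eq:mixing} gives $\E[Y]\ge((1-\eta)^3-\eta)|I|\ge(1-4\eta)|I|$. We apply Theorem~\ref{thm:azuma} to the increments of $\log_2|I|$, which we replace by $1$ once $|I|>\eta m$. Since $(1+\eps)(1-4\eta)\ge1+\eps/2$, whp $|I|>\eta m$ after $\lceil(1+\eps)\log_2m\rceil$ rounds.

While $|U|>\eta m$, \eqref{eq:mixing} gives $\E[Y]\ge(1-\eta)^2\eta|I|/2\ge\eta|I|/4$. As $\log_2|I|$ can now increase only by a bounded amount in total, the same argument shows that whp $|U|\le\eta m$ after $h$ more rounds.

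Suppose that $|U|\le\eta m$. Then $\sum_{v\in U}\deg_U(v)=D|U|-e(I,U)\le2\eta D|U|$. By convexity, $v\in U$ stays uninformed with probability
\[
\left(1-\frac1{D+1}\right)^{D-\deg_U(v)}\le e^{\eta-1}+\frac{\deg_U(v)}D.
\]
Since $e^{\eta-1}+2\eta\le4/9$, the set $U_s$ of vertices that are still uninformed $s$ rounds later satisfies
\begin{equation}\label{eq:shrink}
\E[|U_s|]\le(4/9)^sm.
\end{equation}
Taking $s=h$ and using Markov's inequality, we conclude that whp at most $mn^{-\eps/2}$ vertices are uninformed in the core process after round $t_1$.

Now choose $\pi$ uniformly at random, and fix a set $U$ of at most $mn^{-\eps/2}$ core vertices. A given relay has more than $K-(2D+3)\ge6/\eps$ neighbors in $U$ with probability at most $2^Kn^{-3}$. For a core vertex $u$, let $p_u(\pi)$ be the probability that the core process started at $u$ has at most $mn^{-\eps/2}$ uninformed vertices after round $t_1$ but fails to charge some relay. Then $\E_\pi[\sum_up_u(\pi)]\le mJ2^Kn^{-3}=o(1)$. We fix a matching $\pi$ for which the sum is $o(1)$.
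\end{proof}

\subsection{Phase 2}
We think of each bulk vertex as calling along one of its $d$ edges in $B$. If this edge belongs to $F$, the call is delivered to the corresponding connector. In this way the calls of the bulk vertices are generated independently of $F$.

Given $\tau$ consecutive rounds and a vertex $y$ of $B$, we define two kinds of random subtrees of $B$, which we call \emph{clusters}. Both start with the single vertex $y$.
\begin{itemize}
\item For the \emph{forward cluster} of $y$, we go through the rounds in order. In each round we add all edges along which a vertex of the current tree calls a vertex outside it.
\item For the \emph{backward cluster} of $(y,e)$, where $e$ is an edge at $y$, we go through the rounds in reverse order. In each round we add all edges other than $e$ along which a vertex outside the current tree calls a vertex in it.
\end{itemize}
Both clusters have depth at most $\tau$. For every vertex of a backward cluster, its path to $y$ is traversed in $B$ during the given rounds.

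\begin{lemma}\label{lem:cluster}
We can choose $F$ so that each cluster contains an edge of $F$ with probability $1-o(1)$, uniformly over all $(d+1)N$ clusters.
\end{lemma}
\begin{proof}
Fix a cluster and put $\gamma:=\gamma_d$. Let $Z_i$ be the number of edges that leave the tree after $i$ steps, not counting $e$ in the backward case. Each of these edges is added in the next step with probability $1/d$, and it is then replaced by $d-1$ new ones. Any two of these events are independent or mutually exclusive. Conditionally on the first $i$ steps, we therefore have
\[
\E[Z_{i+1}]=\gamma Z_i\qquad\text{and}\qquad\mathrm{Var}[Z_{i+1}]\le\frac{(d-2)^2}dZ_i\le2Z_i.
\]
Thus $(Z_j/\gamma^{j-i})_{j\ge i}$ is a martingale. Its conditional variance at time $\tau$ is at most $2Z_i\sum_{k\ge0}\gamma^{-k-2}\le5Z_i$.

Take $i=\lceil\sqrt{\ln n}\rceil$. The sequence $(Z_j)$ never decreases, and it increases with conditional probability at least $1/d$ in each step. So $Z_i\to\infty$ in probability, and Chebyshev's inequality shows that whp $Z_\tau\ge\gamma^{\tau-i}/2=n^{\theta+\eps-o(1)}$. The cluster has $(Z_\tau-Z_0)/(d-2)$ edges. Hence whp it is \emph{big}, by which we mean that it has at least $n^{\theta+\eps/2}$ edges.

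Choose $F$ uniformly at random among all sets of $J$ edges of $B$. It avoids a fixed big tree with probability at most
\[
\left(1-\frac{n^{\theta+\eps/2}}{dN/2}\right)^J\le\exp\left(-\tfrac25n^{\eps/2}\right).
\]
For given $F$, sum over all clusters the probability of being big and avoiding $F$. The expectation of this sum is $o(1)$, and we fix a set $F$ for which it is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
Choose $F$ as in Lemma~\ref{lem:cluster}.

(a) Call a relay \emph{open} if the calls made in rounds $t_1+1,\dots,t_1+h$ by its vertices and by its core neighbors carry the rumor to both its ports. For this it suffices that two paths of bounded length are traversed, so a charged relay is open with probability $1-o(1)$. Given $I_{t_1}$, these events are independent of each other and of the calls of the bulk vertices.

Fix a clean branch. It has $(d-1)^{\ell-1}\ge\ln^2n$ leaves. For each leaf $y$, let $e_y$ be the edge of the branch at $y$, and consider the backward cluster of $(y,e_y)$ for the rounds $t_1+h+1,\dots,t_2$. If this cluster contains edges of $F$, select one that is nearest to $y$, breaking ties by a fixed rule. Call $y$ \emph{lucky} if an edge is selected and its relay is open.

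If $y$ is lucky, then the end of the selected edge that is nearer to $y$ is informed after round $t_1+h$. Its path to $y$ avoids $F$ and is traversed by round $t_2$. So a lucky leaf is informed after round $t_2$.

Each leaf is lucky with probability $1-o(1)\ge1/2$. By the girth condition, the subtrees of depth $\tau$ below different leaves are disjoint. Different leaves therefore involve the calls of different bulk vertices and different relays, and they are lucky independently. The branch has no lucky leaf with probability at most $2^{-\ln^2n}$. A union bound over the $dN$ branches proves (a).

(b) Let the initial vertex lie in the bulk. Whp its forward cluster for the first $\tau$ rounds contains an edge of $F$. In the first round in which such an edge is added, the call along it informs a connector in $G_d$. From any relay vertex, a path of bounded length leads to the core, and whp it is traversed within $h$ rounds. This also covers initial vertices in the relays.
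\end{proof}

\subsection{Phase 3}
The \emph{supply} of a relay consists of all arcs inside the relay and all arcs that enter it from its currently informed core neighbors. Lemma~\ref{lem:relay} applies to the supply of every charged relay.

\begin{proof}[Proof of Lemma~\ref{lem:phase3}]
(a) Let $v$ be a ladder vertex. We apply Lemma~\ref{lem:cut} to the supply of its relay, with $\rho=\ln3$. It shows that $v$ is uninformed after $s_1$ rounds with probability at most $n^{o(1)}3^{-s_1}$.

Now let $v$ be a core vertex, and let $x$ be its terminal. Consider the supply of the relay of $x$ together with the arc $(x,v)$. A set $S\ni v$ of uninformed vertices is entered by weight at least $w(4)$ if $x\notin S$, and by weight at least $\ln3>w(4)$ if $x\in S$. By Lemma~\ref{lem:cut}, the rumor fails to reach $v$ along these arcs with probability at most $n^{o(1)}(3/4)^{s_1}$.

This failure and the failure of the core process to reach $v$ are decreasing events, and they depend on disjoint sets of arcs. By Theorem~\ref{thm:na} and \eqref{eq:shrink}, the expected number of uninformed core vertices is at most
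\[
n^{o(1)}(3/4)^{s_1}(4/9)^{s_1}m=n^{o(1)}3^{-s_1}m.
\]
There are $O(n^{1-\theta})$ core and ladder vertices, and $3^{-s_1}\le n^{-1+\theta-\eps}$. This proves (a).

(b) We assign to each branch $(v,e)$ a set of arcs of $G_d$, which we call its \emph{feeder}. If the branch is clean, the feeder is the directed path from an informed leaf to $v$. Otherwise, choose an edge of $F$ in the branch that is nearest to $v$. Let $p$ be its end nearer to $v$, and let $z$ be the connector of its relay that is joined to $p$. The feeder then consists of the directed path from $z$ through $p$ to $v$, together with the supply of this relay.

We claim that for every set $S\ni v$ of uninformed vertices, the arcs of the feeder that enter $S$ have weight at least $w(d)$. If the path is not contained in $S$, then one of its arcs enters $S$, and the tail of this arc has degree at most $d$. If the path is contained in $S$, then the branch is not clean and $z\in S$. In this case Lemma~\ref{lem:relay} gives weight at least $2w(3)\ge w(d)$. This proves the claim.

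The $d$ branches at a bulk vertex $v$ are edge-disjoint, so their feeders are disjoint. Their union has $O(\ell)$ vertices, and it satisfies the hypothesis of Lemma~\ref{lem:cut} with $\rho=d\,w(d)=r_d$.

It remains to consider a subdividing vertex $z$, so that $d=3$. Let $p$ be the port joined to $z$, and let $e$ be an edge of $B$ at $p$ other than the one that was replaced by the relay of $z$. We use the supply of this relay, the arc $(p,z)$, and the feeder of $(p,e)$. These three sets of arcs are disjoint. For a set $S\ni z$ of uninformed vertices, the supply contributes weight at least $2w(3)$. A further $w(3)$ comes from the arc $(p,z)$ if $p\notin S$, and from the feeder if $p\in S$. So Lemma~\ref{lem:cut} applies again with $\rho=r_3$.

In both cases, the vertex is uninformed after $s_2$ rounds with probability at most $n^{o(1)}e^{-r_ds_2}\le n^{-1-\eps+o(1)}$. A union bound completes the proof.
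\end{proof}

\end{document}
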